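\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[A short proof for higher-index eigenvalue ratios]{A short disproof of a
higher-index Dirichlet eigenvalue-ratio conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda_k(\Omega)$ be the $k$th Dirichlet eigenvalue of a bounded planar
domain $\Omega$. He, Tang, and Zhang showed that for every $m\geq3$ some domain
with $C^\infty$ boundary satisfies
$$
\frac{\lambda_{2m}(\Omega)}{\lambda_m(\Omega)}>\frac{13}{5}
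>\frac{j_{1,1}^2}{j_{0,1}^2},
$$
and that the annulus $\{1/10<|x|<1\}$ does so for $m=3$. We give a short proof
of this theorem. The annulus is handled by one cosine trial function, one
Pr\"ufer angle, and five steps of the Bessel recurrence. All of the arithmetic
can be checked by hand.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{domain} we mean a bounded connected open set. The Dirichlet
eigenvalues of a bounded open set $G\subset\R^N$, repeated according to
multiplicity, are written $\lambda_1(G)\leq\lambda_2(G)\leq\cdots$. Let
$j_{\nu,1}$ be the first positive zero of the Bessel function $J_\nu$, and put
\[
 \gamma_N:=\frac{j_{N/2,1}^2}{j_{N/2-1,1}^2}.
\]
This is the value of $\lambda_2/\lambda_1$ for a ball. Ashbaugh and Benguria
\cite{AB1992} proved that no domain has a larger value, which settled a
conjecture going back to Payne, P\'olya, and Weinberger \cite{PPW1956}.

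Using nodal domains, they went on to bound $\lambda_4/\lambda_2$ by the same
constant \cite{AB1993}. These two results are the cases $m=1,2$ of the
following statement, which appears in Ashbaugh's list of open problems
\cite[Problem~3]{Ashbaugh1999}.

\begin{conjecture}\label{conj}
If $\Omega\subset\R^N$ is a domain, $N\geq2$, and $m\geq1$, then
$\lambda_{2m}(\Omega)\leq\gamma_N\lambda_m(\Omega)$.
\end{conjecture}

He, Tang, and Zhang \cite[Theorem~1.2]{HTZ2026} refuted it at all the remaining
indices. Our purpose is to give a simpler proof of their result.

\begin{theorem}[He--Tang--Zhang]\label{thm:main}
Let $m\geq3$ be an integer. Some domain $\Omega_m\subset\R^2$ with $C^\infty$
boundary satisfies
\[
 \frac{\lambda_{2m}(\Omega_m)}{\lambda_m(\Omega_m)}>\frac{13}{5}.
\]
When $m=3$, the annulus $A:=\{x\in\R^2:1/10<|x|<1\}$ is such a domain.
\end{theorem}

The inequality $\gamma_2<13/5$, which makes these domains counterexamples, is
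recovered in Corollary~\ref{cor:gamma}. By contrast, the weaker bound
$\lambda_{m+1}\leq\gamma_2\lambda_m$ for planar domains is the subject of a
recent preprint of Huang, Song, Zhou, and Zou \cite{HSZZ2026}, who prove it for
all $m$.

The annulus, the idea of adjoining rectangles, and the rectangle itself are
taken from \cite{HTZ2026}, but no result of that paper is used. The proof rests
on two observations. First, $\lambda_3(A)$ is bounded above by a radial
\emph{Neumann} eigenvalue, for which a plain cosine is a sufficiently accurate
trial function. Second, there is no need to identify any eigenvalue. With
\begin{equation}\label{eq:thresholds}
 \alpha:=15.63,\qquad \beta:=40.64>40.638=\tfrac{13}{5}\,\alpha,
\end{equation}
it is enough to obtain the one-sided bounds $\lambda_m<\alpha$ and
$\lambda_{2m}>\beta$. Here and below, terminating decimals are exact rational
numbers.

Section~\ref{sec:bessel} bounds two Bessel zeros from below.
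Section~\ref{sec:annulus} treats the annulus, and Section~\ref{sec:all-m} the
indices $m\geq4$. Section~\ref{sec:relation} compares the argument with the
original one.

\section{Lower bounds for Bessel zeros}\label{sec:bessel}

For integers $n$ and $x>0$ we use the standard facts
\begin{equation}\label{eq:bessel}
 J_{n-1}(x)+J_{n+1}(x)=\frac{2n}{x}J_n(x)\quad(n\geq1),\qquad
 |J_n(x)|\leq\frac{(x/2)^n}{n!}\quad(n\geq0),
\end{equation}
and that $J_n$ and $J_{n+1}$ have no common positive zero; see
\cite[\S\S10.6, 10.14, 10.21]{DLMF}. The next argument amounts to running the
classical continued fraction for $J_{n+1}/J_n$ \cite[\S10.10]{DLMF} forwards.

\begin{lemma}\label{lem:bessel}
One has $j_{3,1}^2>\beta$ and $j_{0,1}^2>40/7$.
\end{lemma}

\begin{proof}
Let $\nu\in\{0,3\}$, $x:=j_{\nu,1}$, $t:=x^2/4$, and $u_n:=(x/2)^nJ_n(x)$. Then
$u_\nu=0\neq u_{\nu+1}$, and \eqref{eq:bessel} gives $u_{n+1}=nu_n-tu_{n-1}$
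and $|u_n|\leq t^n/n!$. The ratios $\rho_n:=u_{n+1}/u_n$ therefore satisfy
\[
 \rho_{\nu+1}=\nu+1,\qquad \rho_n=n-\frac{t}{\rho_{n-1}}\quad(n\geq\nu+2)
\]
for as long as they stay positive. They cannot all exceed a positive constant,
because $t^n/n!$ decays faster than any geometric sequence.

If $\nu=3$ and $t\leq\beta/4=10.16$, we find successively
\[
 \rho_4=4,\quad \rho_5\geq2.46,\quad \rho_6\geq1.86,\quad
 \rho_7\geq1.53,\quad \rho_8\geq1.35.
\]
Since $9-10.16/1.35>1.35$, induction gives $\rho_n\geq1.35$ for all $n\geq8$,
a contradiction. If $\nu=0$ and $t\leq10/7$, then $\rho_1=1$, $\rho_2\geq4/7$,
and $\rho_3\geq1/2$. Since $4-20/7>1/2$, we get $\rho_n\geq1/2$ for all
$n\geq3$, again a contradiction.
\end{proof}

\section{The annulus}\label{sec:annulus}

Let $0<a<1$. For each integer $n\geq0$, let $\mu_{n,1}<\mu_{n,2}<\cdots$ be the
eigenvalues of
\begin{equation}\label{eq:radial}
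 f''+\frac{f'}{r}+\Bigl(\mu-\frac{n^2}{r^2}\Bigr)f=0,\qquad f(a)=f(1)=0.
\end{equation}
In polar coordinates, the Dirichlet spectrum of $\{a<|x|<1\}$ consists of the
$\mu_{n,q}$, counted once if $n=0$ and twice if $n\geq1$. The min--max principle
gives
\begin{equation}\label{eq:monotone}
 \mu_{n,q}\leq\mu_{n+1,q},\qquad \mu_{n,1}\geq j_{n,1}^2.
\end{equation}
The first inequality holds because $n^2/r^2$ increases with $n$, and the second
follows on extending $f$ by zero and comparing with the unit disk.

\subsection{Upper bound from a Neumann problem}

The link with the Neumann problem is the classical one behind the identity
$J_0'=-J_1$.

\begin{lemma}\label{lem:cosine}
For $0<a<1$,
\[
 \mu_{1,1}\leq\frac{\pi^2}{(1-a)^2}
 \left(1-\frac{32}{\pi^4}\Bigl(\frac{1-a}{1+a}\Bigr)^2\right)^{-1}.
\]
\end{lemma}

\begin{proof}
Let $\tau$ be the first positive eigenvalue of
\[
 g''+\frac{g'}{r}+\tau g=0,\qquad g'(a)=g'(1)=0.
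\]
Differentiating the equation shows that $f:=g'\not\equiv0$ solves
\eqref{eq:radial} with $n=1$ and $\mu=\tau$. Hence $\mu_{1,1}\leq\tau$.

Put $L:=1-a$, $M:=\int_a^1r\dd r=L(1+a)/2$, and $h(r):=\cos(\pi(r-a)/L)$. Then
\[
 \int_a^1h^2r\dd r=\frac M2,\qquad
 \int_a^1(h')^2r\dd r=\frac{\pi^2}{L^2}\cdot\frac M2,\qquad
 \int_a^1hr\dd r=-\frac{2L^2}{\pi^2}.
\]
The first two formulas hold because $h^2$ and $(h')^2$ are symmetric about the
midpoint of $(a,1)$, and the third is an integration by parts. Subtracting from
$h$ its mean with respect to $r\dd r$ gives an admissible trial function for
$\tau$, so
\[
 \tau\leq\frac{(\pi^2/L^2)\,M/2}{M/2-(2L^2/\pi^2)^2/M}.
\]
This is the asserted bound.
\end{proof}

\subsection{Lower bound for the second radial mode}

We use the phase angle of Pr\"ufer \cite{Prufer1926}.

\begin{lemma}\label{lem:prufer}
If $a=1/10$, then $\mu_{0,2}>(13/2)^2>\beta$.
\end{lemma}

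\begin{proof}
Put $k:=13/2$ and suppose that $\mu:=\mu_{0,2}\leq k^2$. A corresponding real
eigenfunction $f$ vanishes at $a$, at $1$, and at an interior point. The
function $v:=\sqrt r\,f$ solves $v''+(\mu+1/(4r^2))v=0$. Since $v$ and $v'$ have
no common zero, we can write $v'+ikv=Re^{i\varphi}$ with $R>0$ and $\varphi$
smooth. Then
\[
 0<\varphi'=k\cos^2\varphi+\frac1k\Bigl(\mu+\frac1{4r^2}\Bigr)\sin^2\varphi
 \leq k+\frac1{4kr^2}.
\]
As $\varphi$ is a multiple of $\pi$ at each of the three zeros of $v$, it follows
that
\[
 2\pi\leq\varphi(1)-\varphi(a)\leq\frac{9k}{10}+\frac{9}{4k}
 =5.85+\frac9{26}<6.2,
\]
which is false.
\end{proof}

\subsection{The eigenvalue ratios}

We shall need $\pi^2<9.87$ and $\pi^4>97.39$, both of which follow from
$3.1415<\pi<3.1416$.

\begin{proposition}\label{prop:annulus}
The annulus $A$ satisfies $\lambda_3(A)<\alpha$ and $\lambda_6(A)>\beta$.
\end{proposition}

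\begin{proof}
Take $a=1/10$. Since $\mu_{0,1}\leq\mu_{1,1}$ and $\mu_{1,1}$ is counted twice,
Lemma~\ref{lem:cosine} yields
\[
 \lambda_3(A)\leq\mu_{1,1}
 \leq\frac{\pi^2}{0.81}\Bigl(1-\frac{2592}{121\pi^4}\Bigr)^{-1}
 <\frac{12.19}{1-0.22}<\alpha.
\]
By \eqref{eq:monotone} and Lemmas~\ref{lem:bessel} and~\ref{lem:prufer}, we have
$\mu_{n,q}>\beta$ whenever $n\geq3$ or $q\geq2$. Only $\mu_{0,1}$, $\mu_{1,1}$,
and $\mu_{2,1}$ remain, and they account for $1+2+2=5$ eigenvalues. Thus
$\lambda_6(A)>\beta$.
\end{proof}

In view of \eqref{eq:thresholds}, this is the case $m=3$ of
Theorem~\ref{thm:main}. The same cosine also controls the disk.

\begin{corollary}\label{cor:gamma}
One has $\gamma_2<13/5$.
\end{corollary}

\begin{proof}
Combine \eqref{eq:monotone} with Lemma~\ref{lem:cosine} and let $a\to0$. This
gives $j_{1,1}^2\leq\pi^2/(1-32/\pi^4)<\frac32\pi^2<14.81$. By
Lemma~\ref{lem:bessel}, $\gamma_2<14.81\cdot7/40<2.6$.
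\end{proof}

\section{All higher indices}\label{sec:all-m}

Following \cite{HTZ2026}, let $P:=(0,\pi/2)\times(0,\pi/\sqrt{10})$. Its
eigenvalues are the numbers $4p^2+10q^2$ with integers $p,q\geq1$, so
$\lambda_1(P)=14<\alpha$ and $\lambda_3(P)=44>\beta$. Fix $m\geq4$, and let $G$
be the union of $A$ and $m-3$ translates of $P$, placed so that their closures
are pairwise disjoint and each of them meets the horizontal axis. By
Proposition~\ref{prop:annulus}, $G$ has at least $3+(m-3)=m$ eigenvalues below
$\alpha$, and at most $5+2(m-3)=2m-1$ eigenvalues in $(0,\beta]$. That is,
\begin{equation}\label{eq:union}
 \lambda_m(G)<\alpha,\qquad \lambda_{2m}(G)>\beta.
\end{equation}

It remains to make $G$ connected and smooth. We use a standard compactness
argument from domain perturbation theory (compare \cite{Daners2003}). Because
$G$ has Lipschitz boundary, every function in $H^1(\R^2)$ that vanishes almost
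everywhere outside $G$ belongs to $H_0^1(G)$
\cite[Theorem~5.29]{AdamsFournier2003}.

\begin{proposition}\label{prop:all-m}
There is a domain $\Omega_m$ with $C^\infty$ boundary such that
$\lambda_m(\Omega_m)<\alpha$ and $\lambda_{2m}(\Omega_m)>\beta$.
\end{proposition}

\begin{proof}
Choose $T$ with $G\subset(-T,T)^2$, and consider the decreasing sequence of
domains
\[
 U_\ell:=G\cup\bigl((-T,T)\times(-1/\ell,1/\ell)\bigr),\qquad \ell\geq1.
\]
Suppose that $\lambda_{2m}(U_\ell)\leq\beta$ for every $\ell$. The first $2m$
orthonormal eigenfunctions of $U_\ell$, extended by zero, are then bounded in
$H_0^1(U_1)$. By Rellich's theorem, along a subsequence they converge weakly in
$H^1$ and strongly in $L^2$ to orthonormal functions $w_1,\ldots,w_{2m}$. These
vanish almost everywhere outside $G$, so they lie in $H_0^1(G)$. By weak lower
semicontinuity, the Rayleigh quotient is at most $\beta$ on their span. This
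contradicts \eqref{eq:union}. Hence $\lambda_{2m}(U)>\beta$ for some $U=U_\ell$.

By \eqref{eq:union} and density, there is an $m$-dimensional space
$V\subset C_c^\infty(G)$ on which the Rayleigh quotient is less than $\alpha$.
As $U$ is connected, the supports of the functions in $V$ lie in a compact
connected set $K\subset U$. Take $\chi\in C_c^\infty(U)$ with $\chi=1$ on $K$
and, by Sard's theorem, a regular value $c\in(0,1)$ of $\chi$. Let $\Omega_m$ be
the component of $\{\chi>c\}$ that contains $K$. It has $C^\infty$ boundary.
From $V\subset C_c^\infty(\Omega_m)$ we get $\lambda_m(\Omega_m)<\alpha$, and
from $\Omega_m\subset U$ we get
$\lambda_{2m}(\Omega_m)\geq\lambda_{2m}(U)>\beta$.
\end{proof}

Theorem~\ref{thm:main} now follows from \eqref{eq:thresholds} and
Propositions~\ref{prop:annulus} and~\ref{prop:all-m}.

\section{Relation to the original proof}\label{sec:relation}

The separation of variables, the comparison with the disk in
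\eqref{eq:monotone}, the substitution $v=\sqrt r\,f$, and the count behind
\eqref{eq:union} are all present in \cite{HTZ2026}. The estimates are different.
There, two tuned polynomial trial functions and a localized Hardy inequality
lead to ten- and twelve-digit fractions and to series bounds for three
logarithms, and the Bessel zeros are bounded through Rayleigh sums of order up
to six. Here Lemma~\ref{lem:cosine} replaces one trial function, and the other
is not needed, since $\mu_{3,1}$ is never bounded from above.
Lemma~\ref{lem:prufer} replaces the Hardy inequality, and Lemma~\ref{lem:bessel}
replaces the Rayleigh sums. Finally, one-sided bounds allow the smoothing to be
done from the inside, so no capacity criterion for spectral convergence is
required. We do not reprove two auxiliary results of \cite{HTZ2026} that the
theorem does not need: the identification of the first seven eigenvalues of $A$,
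and the approximation of every eigenvalue of a disjoint union by those of smooth
domains.

\section*{Statement on AI usage}

This note was written by an AI model. No software was used for the computations.

\end{document}
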